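# A SHORT PROOF OF THE SPHERICAL FLOATING BODY THEOREM

Claude

*Autonomous unpublished manuscript*

**Abstract**

Besau and Werner determined the asymptotic volume lost by a spherical convex body when it is replaced by its floating body. We give a short proof of their theorem that uses no result on Euclidean or weighted floating bodies. A single inequality, obtained from a point reflection, yields both the sharp pointwise upper bound and the uniform integrability needed to pass to the limit.

*Mathematics Subject Classification.* 52A55 (Primary), 52A20, 52A38 (Secondary).

*Key words and phrases.* spherical convexity, floating body, floating area, Macbeath region.

## 1. Introduction

Floating bodies go back to C. Dupin. Their convex version, due to I. Bárány and D. G. Larman [**3**] and to C. Schütt and E. Werner [**12**], is what remains of a convex body after all caps of volume at most $\delta$ are removed. Schütt and Werner proved that for every convex body in $\mathbb R^n$ the removed volume, divided by $\delta^{2/(n+1)}$, tends to a multiple of the affine surface area.

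The spherical counterpart of this theorem was established by F. Besau and E. Werner [**5**], who called the resulting curvature integral the floating area. They later treated all real space forms [**6**]. The shortest derivation known to us is that of F. Besau, M. Ludwig and E. Werner [**4**], through the weighted floating bodies of [**13**].

These proofs compare the floating body with Euclidean floating bodies and then rely on three results from [**12**]:

- the integrability of negative powers of the radius of the largest inscribed ball touching a given boundary point (the rolling function, see also P. McMullen [**10**]);
- a bound for the depth of the floating body in terms of that radius;
- the pointwise asymptotics of the depth.

The rolling function also provides the majorant in recent work on illumination bodies [**1**, **2**].

The proof given here needs neither these three results nor the comparison. We write the cone over the body as the epigraph of one convex function $p$. A halfspace that contains the center of a symmetric set contains half of that set, and this bounds the depth of the floating body by second differences of $p$. At a point where $p$ has a second order expansion, the bound is asymptotically sharp, whether or not the curvature vanishes. Integrated over all directions, the same bound gives uniform integrability, because the rotational average of $p$ is a multiple of the Euclidean norm. Apart from elementary convexity and integration, we use only Alexandrov's theorem, the area formula and Vitali's convergence theorem.

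The symmetric sets in question are truncations of the regions of A. M. Macbeath [**9**]. Estimating caps by such regions is a basic tool in [**3**], and M. Schmuckenschläger [**11**] showed that for symmetric bodies their volumes lead to the affine surface area as well. Integrating the depth along rays from an interior point is the scheme of [**12**] and [**5**]. What we have not found elsewhere is the use of one estimate for both limit steps, with a rotational average in place of the rolling function.

Section 2 states the theorem. Section 3 sets up coordinates and expresses the floating area through $p$. Section 4 contains the cap estimates, and Section 5 the proof. In Section 6 we show that the argument also allows weights.

## 2. Statement of the Main Theorem

Let $n\ge2$, and let $\operatorname{vol}_n$ be the volume on the unit sphere $\mathbb S^n\subset\mathbb R^{n+1}$. For $A\subseteq \mathbb S^n$ put $\operatorname{rad}A=\{\lambda z:\lambda\ge0,\ z\in A\}$. A *convex body* is a closed set $K\subseteq\mathbb S^n$ for which $\operatorname{rad}K$ is convex. It is *proper* if it contains no two antipodal points. For $\delta>0$ its *floating body* is

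$$K_{[\delta]}=\bigcap\{\mathbb S^-:\operatorname{vol}_n(K\cap\mathbb S^+)\le\delta\},\tag{2.1}$$

where $\mathbb S^+$ runs through the closed hemispheres and $\mathbb S^-=-\mathbb S^+$.

As in [**5**, Section 4.2], the Gauss-Kronecker curvature $H^{\mathbb S^n}_{n-1}(K,w)$ at $w\in\operatorname{bd}K$ is the generalized Euclidean curvature, at the origin, of the image of $K$ under the gnomonic projection $z\mapsto z/(z\cdot w)-w$. Explicitly, let $N$ be an outer unit normal at $w$ and let $T=\{w,N\}^\perp$. Write the images of the boundary points near $w$ as $v-\eta N$ with $v\in T$. If

$$\eta=\tfrac12Bv\cdot v+o(|v|^2)\tag{2.2}$$

for a symmetric operator $B$ on $T$, then $H^{\mathbb S^n}_{n-1}(K,w)=\det B$.

**Theorem 2.1** (Besau and Werner [**5**])**.** *Let $K\ne\mathbb S^n$ be a convex body with non-empty interior. Then*

$$\lim_{\delta\to0^+}\frac{\operatorname{vol}_n(K)-\operatorname{vol}_n(K_{[\delta]})}{\delta^{\frac2{n+1}}}=c_n\int_{\operatorname{bd}K}H^{\mathbb S^n}_{n-1}(K,w)^{\frac1{n+1}}\,d\mathcal H^{n-1}(w),\tag{2.3}$$

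*and the integral is finite. Here $c_n=\frac12\big(\frac{n+1}{\kappa_{n-1}}\big)^{\frac2{n+1}}$, and $\kappa_{n-1}$ is the volume of the unit ball of $\mathbb R^{n-1}$.*

In [**5**] the theorem is stated for proper bodies. The proof below does not use that assumption.

## 3. Basic Facts from Spherical Convex Geometry

**3.1. The Cone as an Epigraph.** Write points of $\mathbb R^{n+1}$ as $(x,t)\in\mathbb R^n\times\mathbb R$, and rotate $K$ so that $u=(0,1)\in\operatorname{int}K$. The closed convex cone $\operatorname{rad}K$ has $u$ in its interior. It does not contain $-u$, since it is not the whole space. Hence it meets every line parallel to $u$ in an upward ray, so that

$$\operatorname{rad}K=\{(x,t):t\ge p(x)\}$$

for a convex, positively $1$-homogeneous function $p\colon\mathbb R^n\to\mathbb R$. Being subadditive, $p$ is Lipschitz with constant $\Lambda=\max_{\mathbb S^{n-1}}|p|$.

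For $\theta\in\mathbb S^{n-1}\subset\mathbb R^n$, let $\theta^\perp$ be its orthogonal complement in $\mathbb R^n$, and put

$$B_\theta(h)=\{y\in\theta^\perp:|y|\le h\},\qquad P_\theta=\{(\theta+y,t):y\in\theta^\perp,\ t\in\mathbb R\}.$$

Thus $P_\theta$ is the hyperplane tangent to $\mathbb S^n$ at $(\theta,0)$. We use two standard formulas for the volume of a Borel set $A\subseteq\mathbb S^n$. Polar coordinates about $u$, with $t$ the cotangent of the distance to $u$, give

$$\operatorname{vol}_n(A)=\int_{\mathbb S^{n-1}}\int_{\{t:\,(\theta,t)\in\operatorname{rad}A\}}(1+t^2)^{-\frac{n+1}2}\,dt\,d\theta.\tag{3.1}$$

If $A$ lies in the closed hemisphere $\{x\cdot\theta\ge0\}$, central projection onto $P_\theta$ gives

$$\operatorname{vol}_n(A)=\int_{P_\theta\cap\operatorname{rad}A}|z|^{-(n+1)}\,dz.\tag{3.2}$$

**Lemma 3.1.** *For $h>0$, let $m_h(\theta)$ be the mean value of $p(\theta+y)-p(\theta)$ over $y\in B_\theta(h)$. Then $m_h\ge0$ and*

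$$\int_{\mathbb S^{n-1}}m_h\,d\theta\le\frac{h^2}2\int_{\mathbb S^{n-1}}p\,d\theta.$$

*Proof.* Convexity gives $m_h\ge0$. Both integrals are linear in $p$, and neither changes when $p$ is composed with a rotation of $\mathbb R^n$. Averaging over all rotations, we may therefore replace $p$ by $x\mapsto\bar p\,|x|$, where $\bar p$ is the mean of $p$ on $\mathbb S^{n-1}$. Here $\bar p\ge0$, because $p(\theta)+p(-\theta)\ge0$. For this function the claim follows from $|\theta+y|-1\le|y|^2/2$ for $y\in\theta^\perp$. q.e.d.

**3.2. Curvature of the Boundary.** Alexandrov's theorem [**7**, Section 6.4] states that a convex function on $\mathbb R^n$ has a second order Taylor expansion at almost every point. Call $\theta\in\mathbb S^{n-1}$ *normal* if $p$ has such an expansion at $\theta$. By homogeneity, almost every $\theta\in\mathbb S^{n-1}$ is normal.

For normal $\theta$ put $\xi=\nabla p(\theta)$. Then $|\xi|\le\Lambda$, and homogeneity and convexity give

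$$\xi\cdot\theta=p(\theta),\qquad \xi\cdot x\le p(x)\quad\text{for all }x\in\mathbb R^n.\tag{3.3}$$

On $\theta^\perp$ we have

$$g(y):=p(\theta+y)-p(\theta)-\xi\cdot y=q(y)+o(|y|^2),\qquad q(y)=\tfrac12A_\theta y\cdot y,\tag{3.4}$$

where $A_\theta$ is a positive semidefinite operator on $\theta^\perp$. The function $g$ is convex and non-negative, and $g(0)=0$.

For every $\theta\in\mathbb S^{n-1}$ put

$$\rho=\rho(\theta)=\sqrt{1+p(\theta)^2},\qquad w_\theta=(\theta,p(\theta))/\rho.$$

The map $\theta\mapsto w_\theta$ is a Lipschitz homeomorphism of $\mathbb S^{n-1}$ onto $\operatorname{bd}K$. The next lemma is a change of variables. It takes the place of [**5**, Lemma 4.4], and related Euclidean formulas are due to D. Hug [**8**].

**Lemma 3.2.** *For every continuous $f\colon\operatorname{bd}K\to[0,\infty)$,*

$$\int_{\operatorname{bd}K}f(w)\,H^{\mathbb S^n}_{n-1}(K,w)^{\frac1{n+1}}\,d\mathcal H^{n-1}(w)=\int_{\mathbb S^{n-1}}f(w_\theta)\,\rho^{1-n}(\det A_\theta)^{\frac1{n+1}}\,d\theta.$$

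*Proof.* Let $\theta$ be normal, $w=w_\theta$ and $\nu=\sqrt{1+|\xi|^2}$. By (3.3), $N=(\xi,-1)/\nu$ is an outer unit normal at $w$.

The linear map $\Gamma x=(x,\xi\cdot x)$ takes $\mathbb R^n$ onto $N^\perp$, multiplies volumes by $\nu$, and sends $\theta$ to $\rho w$. For $y\in\theta^\perp$, let $Ly$ be the orthogonal projection of $\Gamma y/\rho$ to $T=\{w,N\}^\perp$. With respect to the splittings $\mathbb R\theta\oplus\theta^\perp$ and $\mathbb Rw\oplus T$, the map $\Gamma$ is block triangular with diagonal blocks $\rho$ and $\rho L$. Hence

$$|\det L|=\nu\rho^{-n}.$$

The boundary points of $K$ near $w$ are the normalizations of

$$z(y)=(\theta+y,p(\theta+y))=\rho w+\Gamma y+g(y)u$$

for small $y\in\theta^\perp$. Since $z(y)/|z(y)|=w+Ly+o(|y|)$, the map $L$ is the differential of $\theta\mapsto w_\theta$.

Moreover, $z(y)\cdot w=\rho+O(|y|)$ and $z(y)\cdot N=-g(y)/\nu$. So the gnomonic image of $z(y)$ is $v-\eta N$, where

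$$v=Ly+o(|y|),\qquad \eta=\frac{q(y)}{\nu\rho}+o(|y|^2)=\frac{q(L^{-1}v)}{\nu\rho}+o(|v|^2).$$

By (2.2),

$$H^{\mathbb S^n}_{n-1}(K,w)=\frac{\det A_\theta}{(\nu\rho)^{n-1}(\det L)^2}=\Big(\frac\rho\nu\Big)^{n+1}\det A_\theta.$$

Thus $H^{\mathbb S^n}_{n-1}(K,w)^{\frac1{n+1}}\,|\det L|=\rho^{1-n}(\det A_\theta)^{\frac1{n+1}}$. The lemma now follows from the area formula [**7**, Section 3.3], that is, the change of variables formula for the injective Lipschitz map $\theta\mapsto w_\theta$. q.e.d.

## 4. The Spherical Convex Floating Body

We first note that the floating body is again described by an epigraph.

**Lemma 4.1.** *There are $\delta_0\in(0,1]$ and $d_0>0$ such that, for $0<\delta<\delta_0$, the cone $\operatorname{rad}K_{[\delta]}$ is the epigraph of a convex function $p_\delta\colon\mathbb R^n\to\mathbb R$, and the* depth $d_\delta=p_\delta-p$ *satisfies $0\le d_\delta\le d_0$ on $\mathbb S^{n-1}$.*

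*Proof.* The set $K_{[\delta]}$ is closed and convex. It lies in $K$, because $K$ is an intersection of closed hemispheres and each of them occurs in (2.1).

Choose $\alpha\in(0,\pi/4)$ so that the spherical cap $C_u(2\alpha)$ with center $u$ and radius $2\alpha$ lies in $K$. A closed hemisphere containing a point $z\in C_u(\alpha)$ contains at least half of the cap $C_z(\alpha)\subseteq K$. Hence $C_u(\alpha)\subseteq K_{[\delta]}$ whenever $\delta<\frac12\operatorname{vol}_n(C_u(\alpha))$. Section 3.1 then applies to $K_{[\delta]}$, and $p\le p_\delta\le\cot\alpha$ on $\mathbb S^{n-1}$. q.e.d.

The following two estimates contain the geometry of the proof. We write $a_+=\max\{a,0\}$, and we denote the even part of $g$ by

$$g^*(y)=\tfrac12\big(g(y)+g(-y)\big)=\tfrac12\big(p(\theta+y)+p(\theta-y)\big)-p(\theta).$$

**Proposition 4.2.** *Let $\theta$ be normal, $0<\delta<\delta_0$ and $s,h>0$. Put $r=(1+\Lambda)h+2s$.*

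*(i) If $s<d_\delta(\theta)$, then*

$$\int_{B_\theta(h)}(s-g^*)_+\,dy\le(\rho+r)^{n+1}\delta.\tag{4.1}$$

*(ii) If $r<\rho$, if $g>s$ outside $B_\theta(h)$, and if*

$$\int_{B_\theta(h)}(s-g)_+\,dy\le(\rho-r)^{n+1}\delta,\tag{4.2}$$

*then $s\le d_\delta(\theta)$.*

*Proof.* (i) The point $z_0=(\theta,p(\theta)+s)$ is not in $\operatorname{rad}K_{[\delta]}$. So it lies in a halfspace $\mathbb H^+=\operatorname{rad}\mathbb S^+$ with $\operatorname{vol}_n(K\cap\mathbb S^+)\le\delta$. Consider

$$M=\{(\theta+y,t):\ y\in B_\theta(h),\ \ p(\theta+y)\le t\le2p(\theta)+2s-p(\theta-y)\}.$$

This subset of $P_\theta\cap\operatorname{rad}K$ is symmetric about $z_0$, and its $n$-dimensional measure is $2\int_{B_\theta(h)}(s-g^*)_+\,dy$. Of any two points with midpoint $z_0$, at least one lies in $\mathbb H^+$. Hence $\mathbb H^+$ contains at least half of $M$.

On $M$ we have $|y|\le h$ and $|t-p(\theta)|\le\Lambda h+2s$. So $M$ lies within distance $r$ of the point $(\theta,p(\theta))$, whose norm is $\rho$. By (3.2),

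$$\delta\ge\int_{M\cap\mathbb H^+}|z|^{-(n+1)}\,dz\ge(\rho+r)^{-(n+1)}\int_{B_\theta(h)}(s-g^*)_+\,dy.$$

(ii) Let $\mathbb H^+=\{(x,t):t\le(\xi+s\theta)\cdot x\}$ and $\mathbb S^+=\mathbb H^+\cap\mathbb S^n$. By (3.3), every $(x,t)\in\mathbb H^+\cap\operatorname{rad}K$ satisfies $\xi\cdot x\le t\le\xi\cdot x+s\,\theta\cdot x$, and so $\theta\cdot x\ge0$. Thus (3.2) applies to $K\cap\mathbb S^+$, with domain of integration

$$\{(\theta+y,t):\ y\in\theta^\perp,\ \ p(\theta+y)\le t\le p(\theta)+\xi\cdot y+s\}.$$

On this set $g(y)\le s$, and therefore $|y|\le h$. So its measure is the integral in (4.2), and it too lies within distance $r$ of $(\theta,p(\theta))$. It follows that $\operatorname{vol}_n(K\cap\mathbb S^+)\le\delta$. Hence $K_{[\delta]}\subseteq\mathbb S^-$, which gives $p_\delta(\theta)\ge(\xi+s\theta)\cdot\theta=p(\theta)+s$. q.e.d.

## 5. Proof of the Main Result

For $0<\delta<\delta_0$ put $\varepsilon=\delta^{\frac1{n+1}}$ and $D_\delta=d_\delta/\varepsilon^2$. By (3.1),

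$$\frac{\operatorname{vol}_n(K)-\operatorname{vol}_n(K_{[\delta]})}{\delta^{\frac2{n+1}}}=\int_{\mathbb S^{n-1}}F_\delta\,d\theta,\qquad F_\delta(\theta)=\frac1{\varepsilon^2}\int_{p(\theta)}^{p(\theta)+d_\delta(\theta)}\frac{dt}{(1+t^2)^{\frac{n+1}2}},\tag{5.1}$$

and $0\le F_\delta\le D_\delta$. We first show that the functions $D_\delta$ are uniformly integrable, and then find their pointwise limit.

**Lemma 5.1.** *There is a constant $\gamma$ such that, for all $0<\delta<\delta_0$, all $0<\lambda\le1$ and all Borel sets $E\subseteq\mathbb S^{n-1}$,*

$$\int_ED_\delta\,d\theta\le\frac{\lambda^2}2\int_{\mathbb S^{n-1}}p\,d\theta+\gamma\lambda^{1-n}\,\mathcal H^{n-1}(E).$$

*In particular, the family $(D_\delta)$ is uniformly integrable.*

*Proof.* Let $\theta$ be normal, $0<h\le1$ and $0<s<d_\delta(\theta)$. Then $\rho+r\le2(1+\Lambda+d_0)$. The mean of $g^*$ over $B_\theta(h)$ is $m_h(\theta)$, so the left side of (4.1) is at least $\kappa_{n-1}h^{n-1}(s-m_h(\theta))$. Letting $s$ increase to $d_\delta(\theta)$, we obtain

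$$d_\delta(\theta)\le m_h(\theta)+\gamma\,\delta h^{1-n},\qquad\gamma=\frac{(2(1+\Lambda+d_0))^{n+1}}{\kappa_{n-1}}.$$

This inequality is also true when $d_\delta(\theta)=0$. With $h=\lambda\varepsilon$ it becomes $D_\delta\le\varepsilon^{-2}m_{\lambda\varepsilon}+\gamma\lambda^{1-n}$. Integrating over $E$ and applying Lemma 3.1 gives the stated bound.

The bound becomes small, uniformly in $\delta$, if one first chooses $\lambda$ small and then $\mathcal H^{n-1}(E)$ small. It also shows that $(D_\delta)$ is bounded in $L^1$. q.e.d.

**Theorem 5.2.** *For every normal $\theta$,*

$$\lim_{\delta\to0^+}D_\delta(\theta)=a,\qquad\text{where}\quad a=c_n\,\rho^2(\det A_\theta)^{\frac1{n+1}}.$$

*Proof.* For $b>0$, the volume of a cap of the paraboloid is

$$I(b):=\int_{\theta^\perp}(b-q)_+\,dy=\frac{\kappa_{n-1}}{n+1}\,\frac{(2b)^{\frac{n+1}2}}{\sqrt{\det A_\theta}}=\rho^{n+1}\Big(\frac ba\Big)^{\frac{n+1}2},\tag{5.2}$$

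with the value $\infty$ when $\det A_\theta=0$.

Fix $b,R>0$, and take $s=b\varepsilon^2$ and $h=R\varepsilon$ in Proposition 4.2. Then $r\to0$ as $\delta\to0$. By (3.4), both $\varepsilon^{-2}g(\varepsilon y)$ and $\varepsilon^{-2}g^*(\varepsilon y)$ tend to $q(y)$ uniformly on $B_\theta(R)$. Substituting $\varepsilon y$ for $y$, we see that the integrals in (4.1) and (4.2), divided by $\delta=\varepsilon^{n+1}$, both tend to

$$I_R(b):=\int_{B_\theta(R)}(b-q)_+\,dy.$$

Let $b>a$. By (5.2) we can choose $R$ with $I_R(b)>\rho^{n+1}$. Then (4.1) fails for small $\delta$, and Proposition 4.2 (i) gives $D_\delta(\theta)\le b$.

Let $0<b<a$. Then $q$ is positive definite, and we choose $R$ so that $q(y)>b$ for $|y|=R$. For small $\delta$ we have $g>s$ on the sphere $|y|=h$, and hence also outside it, since $g$ is convex and $g(0)=0$. Moreover $I_R(b)\le I(b)<\rho^{n+1}$, so (4.2) holds for small $\delta$. Proposition 4.2 (ii) gives $D_\delta(\theta)\ge b$.

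Since $D_\delta\ge0$, these two statements prove the claim, including the case $a=0$. q.e.d.

*Proof of Theorem 2.1.* At every normal $\theta$, Theorem 5.2 shows that $d_\delta(\theta)\to0$ and that

$$F_\delta(\theta)\to a\,\rho^{-(n+1)}=c_n\,\rho^{1-n}(\det A_\theta)^{\frac1{n+1}}.$$

By Lemma 5.1 the functions $F_\delta$ are uniformly integrable. Vitali's theorem states that, on a finite measure space, a uniformly integrable sequence that converges almost everywhere has an integrable limit and converges to it in $L^1$. Applied along any sequence $\delta\to0$, it shows that (5.1) tends to the finite number

$$c_n\int_{\mathbb S^{n-1}}\rho^{1-n}(\det A_\theta)^{\frac1{n+1}}\,d\theta.$$

By Lemma 3.2 with $f=1$, this is the right side of (2.3). q.e.d.

## 6. The Floating Area with Weights

The same argument gives the spherical form of the weighted theorem of Besau, Ludwig and Werner [**4**, Theorem 1.1]. Let $\varphi,\psi\colon K\to(0,\infty)$ be continuous. Define $K^\varphi_{[\delta]}$ by (2.1), with $\int_{K\cap\mathbb S^+}\varphi\,d\operatorname{vol}_n$ in place of $\operatorname{vol}_n(K\cap\mathbb S^+)$.

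**Theorem 6.1.** *For $K$ as in Theorem 2.1,*

$$\lim_{\delta\to0^+}\delta^{-\frac2{n+1}}\int_{K\setminus K^\varphi_{[\delta]}}\psi\,d\operatorname{vol}_n=c_n\int_{\operatorname{bd}K}\psi\,\varphi^{-\frac2{n+1}}\,H^{\mathbb S^n}_{n-1}(K,\cdot)^{\frac1{n+1}}\,d\mathcal H^{n-1}.$$

*Proof.* Lemma 4.1 holds with a smaller $\delta_0$, since $\min_K\varphi>0$. Let $\varphi_-$ and $\varphi_+$ be the minimum and the maximum of $\varphi(z/|z|)$ over the points $z\in P_\theta\cap\operatorname{rad}K$ within distance $r$ of $(\theta,p(\theta))$. The proof of Proposition 4.2 applies with the right side of (4.1) divided by $\varphi_-$ and that of (4.2) divided by $\varphi_+$.

As $\varphi_-\ge\min_K\varphi$, Lemma 5.1 holds with another constant $\gamma$. As $\varphi_\pm\to\varphi(w_\theta)$ for $r\to0$, Theorem 5.2 holds with the limit $a\,\varphi(w_\theta)^{-\frac2{n+1}}$.

Finally, the integrand defining $F_\delta$ acquires the factor $\psi\big((\theta,t)/\sqrt{1+t^2}\big)$, which is bounded and tends to $\psi(w_\theta)$ as $t\to p(\theta)$. Vitali's theorem and Lemma 3.2, with $f=\psi\,\varphi^{-\frac2{n+1}}$, complete the proof. q.e.d.
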